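# The Newman-Penrose constants of a black hole struck by a gravitational wave: an exact non-linear formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Newman-Penrose (NP) constants on $\mathscr I^+$ of a Schwarzschild black hole hit by a gravitational wave pulse prescribed on $\mathscr I^-$. The pulse need not be small or symmetric, but it must leave behind mass, dipole and quadrupole aspects of stationary form. For every such pulse we prove that the vacuum solution exists in a neighbourhood of spatial infinity reaching from $\mathscr I^-$ to $\mathscr I^+$. Its NP constants exist and are explicit polynomials of degree five in the incoming shear. An explicit family of pulses realises every value in $\mathbb C^5$, with an exact cubic dependence on the amplitude. The constants on $\mathscr I^-$ vanish, and their jump across spatial infinity is the amplitude of the earliest outgoing radiation.

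## 1. Introduction

Gravitational radiation is defined at null infinity. A scattering experiment in general relativity therefore prescribes a wave on $\mathscr I^-$ and asks what is seen on $\mathscr I^+$. Spatial infinity lies between the two, and few quantities can be followed across it exactly.

The five complex NP constants [1] are natural candidates, since they are conserved along $\mathscr I^+$ even when radiation is present. For stationary fields they have the form mass times quadrupole minus dipole squared [1, 3]. Friedrich and Kánnár expressed them through time-symmetric Cauchy data [4], and their formula was applied to black hole collisions in [5]. Valiente Kroon related them to the early radiation [6], and found equal values on $\mathscr I^\pm$ for a class of conformally flat data [7]. These calculations assume that the development is regular at null infinity. Linear fields on flat space are treated in [8].

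Frauendiener, Goodenbour and Stevens [9] computed the constants numerically for a Schwarzschild black hole perturbed by a wave entering through a timelike boundary. They found all five non-zero, with a non-linear dependence on the amplitude. A later simulation [10] includes parts of both $\mathscr I^-$ and $\mathscr I^+$. It names the comparison of the NP constants as an application, and leaves open both the direct prescription of data on $\mathscr I^-$ and the inclusion of spatial infinity.

On the analytical side, Kehrberger and Masaood solved the linearised scattering problem near spatial infinity [11]. They showed that peeling fails for general compactly supported incoming radiation, so the classical constants can exist only for a restricted class of waves. Kadar and Kehrberger [12] developed a non-linear scattering theory in harmonic gauge, building on [13]. Matching laws at leading and subleading order are derived from assumed expansions in [14]. The NP constants sit at the fourth order of the expansion at spatial infinity. To our knowledge they have not been obtained from incoming radiation in the full theory.

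Our aim is to do this exactly, with no assumption on the regularity of $\mathscr I^+$. The result, Theorem 2 below, is
$$G_m=\frac53\oint\overline{{}_{-2}Y_{2m}}\,\bigl(2P^2+3MQ\bigr)\,dS ,$$
where $M$, $P$ and $Q$ are explicit integrals of the incoming wave. The expression has the form of the stationary one, but the spacetimes radiate on $\mathscr I^+$ at arbitrarily early times whenever $G\neq0$.

Section 2 sets up the scattering problem. Section 3 derives an identity for the NP integrand and states the theorem, which is proved in Section 4. Section 5 treats explicit waves, and Section 6 discusses the scope of the result. Conventions are those of [2].

## 2. Overview of the field equations and the scattering problem

We use the Newman-Unti gauge [15] based on $\mathscr I^-$. The level sets of $v$ are ingoing null hypersurfaces issuing from the cuts of a Bondi system, $r$ is an affine parameter on their generators, and the tetrad is parallel along them:
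$$\Delta=-\partial_r,\qquad D=\partial_v+U\partial_r+X^A\nabla_A,\qquad \delta=\omega\partial_r+\xi^A\nabla_A,$$
$$\gamma=\nu=\tau=0,\qquad \mu=\bar\mu,\qquad \pi=\alpha+\bar\beta. \tag{2.1}$$
Here $\nabla_A$ is the covariant derivative of the unit sphere on spin-weighted fields. Its connection is thereby removed from $\alpha,\beta,\varepsilon$, which does not change the form of the equations. We write $\eth_0,\bar\eth_0$ for the edth operators of the unit sphere. They satisfy $\bar\eth_0\eth_0=-\frac12(l-2)(l+3)$ on spin weight 2, and $\eth_0^4\,{}_{-2}Y_{2m}=6\,{}_2Y_{2m}$, $\bar\eth_0^4\,{}_{2}Y_{2m}=6\,{}_{-2}Y_{2m}$.

The vacuum equations contain the transport equations
$$\begin{aligned}
\Delta\mu&=-\mu^2-\lambda\bar\lambda, & \Delta\lambda&=-2\mu\lambda-\Psi_4,\\
\Delta\alpha&=-\mu\alpha-\lambda\beta-\Psi_3, & \Delta\beta&=-\mu\beta-\bar\lambda\alpha,\\
\Delta\varepsilon&=-\pi\beta-\bar\pi\alpha-\Psi_2, & \Delta\rho&=-\mu\rho-\lambda\sigma-\Psi_2,\\
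\Delta\sigma&=-\mu\sigma-\bar\lambda\rho, & \Delta\kappa&=-\pi\sigma-\bar\pi\rho-\Psi_1,\\
\Delta U&=-\varepsilon-\bar\varepsilon-\pi\omega-\bar\pi\bar\omega, & \Delta\omega&=-\bar\pi-\mu\omega-\bar\lambda\bar\omega,\\
\Delta X&=-\pi\xi-\bar\pi\bar\xi, & \Delta\xi&=-\mu\xi-\bar\lambda\bar\xi,
\end{aligned}\tag{2.2}$$
and, for $k=0,\dots,3$, the Bianchi equations
$$\Delta\Psi_k-\delta\Psi_{k+1}=-(k+1)\mu\Psi_k+2(k-1)\beta\Psi_{k+1}+(3-k)\sigma\Psi_{k+2},\tag{$A_k$}$$
$$\begin{aligned}D\Psi_{k+1}-\bar\delta\Psi_k={}&-k\lambda\Psi_{k-1}+\bigl((k+1)\pi+2(k-2)\alpha\bigr)\Psi_k\\&+\bigl((4-k)\rho-2(k-1)\varepsilon\bigr)\Psi_{k+1}-(3-k)\kappa\Psi_{k+2}.\end{aligned}\tag{$B_{k+1}$}$$
The other NP equations are constraints. The Schwarzschild solution of mass $M$ has $U=\frac12-M/r$, $\rho=-U/r$, $\mu=-1/r$, $\varepsilon=M/2r^2$, $\Psi_2=-M/r^3$ and $\delta=\eth_0/r$, with all other fields zero.

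The incoming wave is a free function $h(v,x^A)$ of spin weight 2. Together with initial values on one cut, it determines a unique formal solution of all the NP equations in powers of $1/r$ [15]. With a dot for $\partial_v$,
$$\lambda=\bar h\,r^{-2}+\dots,\qquad \Psi_k=\Psi_k^0\,r^{-1-k}+\dots,\qquad \Psi_4=\sum_{n\ge0}\Psi_4^n\,r^{-5-n},$$
$$\Psi_0^0=-\ddot h,\qquad \Psi_1^0=-\bar\eth_0\dot h,\qquad \dot\Psi^0_{k+1}=\bar\eth_0\Psi_k^0-k\bar h\Psi_{k-1}^0 .\tag{2.3}$$
The fields $\mu,\alpha,\beta,X,\xi$ differ from their flat values by $O(r^{-2})$, and $U,\omega,\kappa,\rho,\sigma,\varepsilon$ by $O(r^{-1})$.

We take the spacetime to be Schwarzschild of mass $M_0>0$ for $v\le-L$, and $h$ to be smooth with support in $-L\le v\le0$. Put $E=\int_{-L}^v|\dot h|^2dv$. Then (2.3) gives $\Psi_2^0=-M_0-E-\bar\eth_0^2h+\bar h\dot h$. Two further integrations give the values $\Psi_2^0=-M$, $\Psi_3^0=P$ and $\Psi_4^0=Q$ on the cut $v=0$:
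$$\begin{aligned}
M&=M_0+\int|\dot h|^2\,dv,\\
P&=\int\Bigl[-\bar\eth_0^3h+v\,\bar\eth_0|\dot h|^2+\bar\eth_0(\bar h\dot h)+2\bar h\,\bar\eth_0\dot h\Bigr]dv,\\
Q&=\int\Bigl[v\,\bar\eth_0^4h+3M_0\bar h-\tfrac12v^2\,\bar\eth_0^2|\dot h|^2-v\,\bar\eth_0^2(\bar h\dot h)\\
&\qquad\quad-2v\,\bar\eth_0(\bar h\,\bar\eth_0\dot h)+3\bar h\,\bar\eth_0^2h+3\bar h(E-\bar h\dot h)\Bigr]dv .
\end{aligned}\tag{2.4}$$

**Definition.** The pulse is *admissible* if $M$ is constant on the sphere, $P$ contains only $l=1$, and $Q$ contains only $l=2$.

These are the forms which the three aspects have in the rest frame of a stationary field. No condition is placed on $\Psi_4^n$ for $n\geq1$. The first condition, isotropy of the total incoming energy, also appears in [16].

## 3. Newman-Penrose constants

The constants are integrals over a cut of $\mathscr I^+$ of a conformally invariant derivative of the Weyl spinor [1, 2, 9]. In physical variables and GHP notation [17], the integrand is
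$$\mathcal N=(\text{þ}-5\rho)\Psi_0+4\kappa\Psi_1 .$$
The last term is the correction for a non-geodesic $l^a$ [9, §4.1]. With it, the tetrad need be adapted to the cut only on $\mathscr I^+$ itself. The quantity $\mathcal N$ has boost weight 3, and $r^7\mathcal N$ is the corresponding quantity for the metric $r^{-2}g$.

In an outgoing Newman-Unti frame, where $\Psi_0=\psi_0^0r^{-5}+\psi_0^1r^{-6}+\dots$, one has $r^7\mathcal N\to-\psi_0^1$. Our $l^a$ will turn out to be asymptotically one half of the $l^a$ of that frame. The constants, normalised as the $l=2$ components of $\psi_0^1$, are therefore
$$G_m=\oint\overline{{}_2Y_{2m}}\;N\,dS,\qquad N=-8\lim_{\mathscr I^+}r^7\mathcal N .\tag{3.1}$$

In our gauge the Penrose wave equation for $\Psi_0$ (compare [18]) becomes a transport equation for $\mathcal N$. It will give both the conservation and the value of $G_m$.

**Lemma 1.** *Every vacuum solution in the gauge (2.1) satisfies*
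$$(\Delta+\mu)\mathcal N=\eth'(\eth\Psi_0+4\sigma\Psi_1)+(15\Psi_2+5\lambda\sigma)\Psi_0-10\Psi_1^2 .\tag{3.2}$$

*Proof.* Here $\text{þ}'=\Delta$ and $[\text{þ},\text{þ}']\Psi_0=(\pi\eth+\bar\pi\eth'-4\Psi_2)\Psi_0$. With (2.2), $(A_0)$ and $(A_1)$,
$$\begin{aligned}\Delta\mathcal N={}&(\text{þ}-5\rho)(\eth\Psi_1-\mu\Psi_0+3\sigma\Psi_2)-(\pi\eth+\bar\pi\eth')\Psi_0+(9\Psi_2+5\mu\rho+5\lambda\sigma)\Psi_0\\&-4(\pi\sigma+\bar\pi\rho+\Psi_1)\Psi_1+4\kappa(\eth\Psi_2-2\mu\Psi_1+2\sigma\Psi_3).\end{aligned}$$
We use $(B_1)$, $(B_2)$ and the GHP equations
$$\text{þ}\mu=\eth\pi+\bar\rho\mu+\sigma\lambda+\pi\bar\pi+\Psi_2,\qquad \text{þ}\sigma=\eth\kappa+(\rho+\bar\rho)\sigma+\kappa\bar\pi+\Psi_0,\qquad \eth\rho=\eth'\sigma-\Psi_1,$$
$$[\text{þ},\eth]\Psi_1=(\bar\rho\eth+\sigma\eth'+\bar\pi\text{þ}-\kappa\text{þ}'+2\mu\kappa-2\pi\sigma-2\Psi_1)\Psi_1 .$$
They give
$$\begin{aligned}
(\text{þ}-5\rho)\eth\Psi_1={}&\eth\eth'\Psi_0+\eth(\pi\Psi_0)+\bar\pi(\eth'+\pi)\Psi_0+(\bar\rho-\rho)\eth\Psi_1+\sigma\eth'\Psi_1\\
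&+(4\eth'\sigma-6\Psi_1+4\bar\pi\rho+4\mu\kappa-2\pi\sigma)\Psi_1\\&-3(\eth\kappa+\bar\pi\kappa)\Psi_2-4\kappa\eth\Psi_2-2\kappa\sigma\Psi_3,\\
(\text{þ}-5\rho)(\mu\Psi_0)={}&\mu\mathcal N-4\mu\kappa\Psi_1+(\eth\pi+\bar\rho\mu+\sigma\lambda+\pi\bar\pi+\Psi_2)\Psi_0,\\
(\text{þ}-5\rho)(\sigma\Psi_2)={}&\bigl(\eth\kappa+(\bar\rho-\rho)\sigma+\kappa\bar\pi+\Psi_0\bigr)\Psi_2+\sigma\bigl((\eth'+2\pi)\Psi_1-\lambda\Psi_0-2\kappa\Psi_3\bigr).
\end{aligned}$$
On substitution all explicit $\pi$ and $\kappa$ terms cancel, leaving
$$(\Delta+\mu)\mathcal N=\eth\eth'\Psi_0+4\eth'(\sigma\Psi_1)+(\bar\rho-\rho)(\eth\Psi_1+3\sigma\Psi_2)+\bigl((5\rho-\bar\rho)\mu+\lambda\sigma+11\Psi_2\bigr)\Psi_0-10\Psi_1^2 .$$
Now use $[\eth,\eth']\Psi_0=(\rho-\bar\rho)\Delta\Psi_0+4(\Psi_2+\lambda\sigma-\rho\mu)\Psi_0$ and $(A_0)$. ∎

**Theorem 2.** *Let $h$ be an admissible pulse of any size, and put $s=2r+4M\log r-v$. For $s_0$ large enough there is a smooth vacuum metric on $\{v\ge-L,\ s\ge s_0\}$ with the following properties.*

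1. *It joins smoothly across $v=-L$ to the Schwarzschild metric of mass $M_0$, and has a smooth $\mathscr I^-$ with incoming shear $h$. It is the only such solution in the gauge (2.1).*
2. *The limit $r\to\infty$ at fixed $s$ is a piece of $\mathscr I^+$ with Bondi time $u=-s$. There $\Psi_k=O(r^{k-5})$, and $r^5\Psi_0$ has an expansion to first order in $1/r$ with remainder $O(r^{-3/2})$.*
3. *On every cut $u=\mathrm{const}$ the NP constants exist and equal*
$$G_m=\frac53\oint\overline{{}_{-2}Y_{2m}}\,\bigl(2P^2+3MQ\bigr)\,dS,\tag{3.3}$$
*with $M$, $P$, $Q$ given by (2.4).*

## 4. Calculating the NP constants

We build an approximate solution, correct it to an exact one, expand the result at $\mathscr I^+$, and evaluate (3.1) as $s\to\infty$. Each field $f$ is assigned three exponents.

| $f$ | $\Psi_k$ | $\mu$ | $\lambda$ | $\alpha,\beta$ | $\varepsilon,\rho$ | $\sigma$ | $\kappa$ | $U$ | $\omega$ | $X$ | $\xi$ |
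|---|---|---|---|---|---|---|---|---|---|---|---|
| $i$ | $2-k/2$ | 0 | 0 | 1/2 | 1 | 1 | 3/2 | 1 | 1/2 | 1 | 1/2 |
| $j$ | $k/2$ | 1 | 1 | 1/2 | 0 | 0 | −1/2 | −1 | −1/2 | 0 | 1/2 |
| $e$ | $5-k$ | 2 | 1 | 2 | 3 | 2 | 3 | 2 | 2 | 3 | 2 |

The equations are homogeneous in $(i,j)$ if $D$, $\Delta$ and $\delta$ count as $(1,0)$, $(0,1)$ and $(\frac12,\frac12)$. The number $d=i+j$ is the dimension of $f$, and $e$ will be its decay rate at $\mathscr I^+$. A term $v^nr^{-d-p-n}$ in $f$ is said to have *order* $p$. Orders add in products. We write $w$ for the collection of all fields.

### 4.1 The expansion at spatial infinity

For $v\ge0$ we have $h=0$. The coefficient of $r^{-d-p}$ in the formal solution is then a rotation-covariant polynomial in $\Psi_2^0,\Psi_3^0,\Psi_4^n$, their conjugates and their angular derivatives. It has total weight $p$ if these data are given the weights $1$, $2$ and $n+3$. The equations $(A_3)$ and $(B_4)$ give, on the $l$-th harmonic,
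$$\dot\Psi_4^{n+1}=\frac{(n+1)(n+4)-(l-1)(l+2)}{2(n+1)}\,\Psi_4^n+\text{non-linear terms of weight }n+3 .\tag{4.1}$$
Induction on (4.1) yields the following rule. If the data of weight at most $p$ are independent of $v$, then a coefficient of weight $p'>p$ is a polynomial in $v$ of degree at most $p'-p$. All $v$-dependent terms then have order at least $p$.

By admissibility and (2.3), $\Psi_2^0,\Psi_3^0,\Psi_4^0$ keep the values $-M,P,Q$ for $v\geq0$. For $n=0$ the linear term of (4.1) vanishes on $l=2$. The non-linear terms are built from $M$ and $P$ and have $l\le1$, so they vanish as well, having spin weight $-2$. Thus $\Psi_4^1$ is constant too, and the rule applies with $p=4$.

**The stationary part.** For $n=1$ the non-linear terms in (4.1) have $l\leq2$, and the linear coefficient on $l=2$ is $3/2$. Hence there is a unique $l=2$ function $\Psi^1_{4,\rm st}$ which, substituted for $\Psi_4^1$, makes $\dot\Psi_4^2=0$. The rule applies with $p=5$ to the formal solution with these modified data. Let $w^{\rm st}$ be its part of order at most 4. It is a polynomial in $1/r$, independent of $v$, and solves all NP equations through order 4.

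The difference between $w^{\rm st}$ and the Schwarzschild solution of mass $M$ starts at order 2, where it is linear in $P$ and $\bar P$. In particular the spin-2 fields $\Psi_0$ and $\sigma$ start at order 3. On terms proportional to $r^{-n}$, the linear part of $(A_k)$ reads $(n-k-1)\Psi_k=\eth_0\Psi_{k+1}$. The non-linear terms of order 3 have $l\le1$ and cannot contribute to $\Psi_0$. Therefore
$$\Psi_2^{\rm st}=-\frac M{r^3}+\dots,\qquad \Psi_1^{\rm st}=\frac{\eth_0^2P}{2r^4}+\dots,\qquad \Psi_0^{\rm st}=\frac{\eth_0^4Q}{24r^5}+\dots\tag{4.2}$$

**The radiative part.** The true formal solution differs from $w^{\rm st}$ first at order 4. This difference $w^{\rm rad}$ has the form $r^{-d-4}H(x)$ with $x=v/r$, and solves the equations linearised about flat space. At $x=0$ it has $\Psi_0=r^{-6}g$, where
$$g=\tfrac1{120}\,\eth_0^4\bigl(\Psi_4^1-\Psi^1_{4,\rm st}\bigr)=\sum_{l\geq2,\,m} g_{lm}\,{}_2Y_{lm}.\tag{4.3}$$
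The linearisation of (3.2) is
$$\Bigl(-\partial_r-\frac1r\Bigr)\Bigl(\partial_v+\frac12\partial_r+\frac5{2r}\Bigr)\Psi_0=\frac{\bar\eth_0\eth_0\Psi_0}{r^2}.$$
In each mode, the coefficients of $x^{n+1}$ and $x^n$ therefore have the ratio $\frac{(n+3-l)(n+4+l)}{2(n+1)(n+6)}$. Hence
$$\Psi_0^{\rm rad}=r^{-6}\sum g_{lm}\;{}_2F_1(3-l,\,l+4;\,6;\,x/2)\;{}_2Y_{lm}.\tag{4.4}$$
For $l=2$ the hypergeometric function is $(1-x/2)^{-1}$. For $l\ge3$ it is $P^{(5,1)}_{l-3}(1-x)/P^{(5,1)}_{l-3}(1)$, a Jacobi polynomial bounded by 1 on $[0,2]$ [19, Thm 7.32.1]. Its derivatives grow only polynomially in $l$, by Markov's inequality. Since $g$ is smooth, the $l\ge3$ part of (4.4) is smooth on $[0,2]\times S^2$.

The other Weyl components follow from $\eth_0\Psi_{k+1}=-(r\partial_r+k+1)\Psi_k$. The remaining fields solve the linearisation of (2.2). This has the triangular form $\Delta f=cf/r+(\text{earlier fields})$ with $c\in\{0,1,2\}$, so that $(x\partial_x+d+4-c)H=(\text{earlier fields})$.

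It follows that every $H$ is smooth on $[0,2)\times S^2$. At $x=2$ each differentiation raises the order of the pole by one and each integration lowers it by one. Going through (2.2), one finds that $H$ has a pole of order at most $d+4-e$. Terms $(2-x)^n\log(2-x)$ with $n\ge0$ may occur, but not in the Weyl components.

**The approximate solution.** The terms of order at least 5 form $r^{-d-5}$ times a formal power series in $(x,1/r)$. By Borel's lemma this is the Taylor series of a smooth function $R(x,1/r)$ supported in $x\le\frac12$. Choose $\chi(x)$ equal to 0 for $x\le\frac12$ and to 1 for $x\ge1$. For $v\ge1$ set
$$w^{\rm app}=w^{\rm st}+r^{-d-4}H\Bigl(x-\chi(x)\frac{4M\log r}{r}\Bigr)+r^{-d-5}R(x,1/r).$$
For $x\ge1$ the argument of $H$ is $2-s/r$. For $v\le1$, continue $w^{\rm app}$ as a smooth function of $(v,1/r)$ that has the formal solution as its Taylor series and equals Schwarzschild for $v\le-L$.

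### 4.2 Constructing the spacetime

Use the coordinates $z=v+L+1$ and $s$. We write $O_b$ for a bound that also holds after applying $z\partial_z$, $s\partial_s$ and rotations, up to a fixed large number $K$ of times. Fix $0<\eta\le1/100$.

Scale each field to $\tilde f=z^is^jf$, and multiply $\Delta$-equations by $s$ and $D$-equations by $z$. With $W=(2+4M/r)U-1$, the scaled frame is
$$s\Delta=-\Bigl(2+\frac{4M}r\Bigr)s\partial_s,\qquad zD=z\partial_z+\frac{zW}{s}\,s\partial_s+\tilde X^A\nabla_A,\qquad \sqrt{zs}\,\delta=-\tilde\omega\,s\Delta+\tilde\xi^A\nabla_A .$$

For $w^{\rm app}$, the quantity $zW/s$ and the scaled deviations of all fields other than $U$ from their flat values are $O_b(r^{-1})$. For $W$ this holds because $W=O(r^{-2})$ in the Schwarzschild solution of mass $M$. The radiative part has $f=O_b(r^{-e}s^{e-d-4})$ with $e\ge i+1$, so after scaling it is $O_b(r^{-1}s^{-3})$.

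The scaled residual $F$ of $w^{\rm app}$ in the NP equations vanishes for $z\le1$, and
$$F=O_b\bigl(r^{-5}(z/r)^n\bigr)\ \text{ for all }n\text{ if }x\le\tfrac12,\qquad F=O_b(r^{-2}s^{-3}\log r)\ \text{ if }x\ge\tfrac12 .\tag{4.5}$$
The first bound holds because all orders up to 4 cancel exactly and the Taylor series at $\mathscr I^-$ vanishes. For the second, the residual of $w^{\rm st}$ has order 5. Every other term is the radiative part, or a derivative of it, multiplied by $O_b(r^{-1}\log r)$.

**The reduced system.** Following [20], we solve (2.2), $(A_0)$, $(B_4)$ and $s(A_k)+z(B_k)$ for $k=1,2,3$. The Weyl block is a sum of four pairs. On a covector $\zeta$ the symbol of the $k$-th pair is the Hermitian form
$$s(n\cdot\zeta)|\tilde\Psi_k|^2+z(l\cdot\zeta)|\tilde\Psi_{k+1}|^2-2\,\mathrm{Re}\bigl(\sqrt{zs}\,(m\cdot\zeta)\,\overline{\tilde\Psi}_k\tilde\Psi_{k+1}\bigr).$$
This is non-negative for future causal $\zeta$ and positive for future timelike $\zeta$. So the system is symmetric hyperbolic with time function $t=\log(z/s)$.

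We work in the region $s\ge s_0\exp(-z^{-1/4})$. Its boundary is spacelike, with non-negative outgoing flux, as long as $zW/s$ and $\tilde\omega$ are $O(r^{-1+\eta})$ and $s_0$ is large.

Let $y$ be the scaled difference $w-w^{\rm app}$, with $y=0$ for $z\le1$. It satisfies
$$\mathcal Ly=-F+\mathcal E\cdot(y,\partial y).$$
Here $\partial$ stands for $z\partial_z,s\partial_s,\nabla_A$, the operator $\mathcal L$ is the flat linearisation with $r$ replaced by $(z+s)/2$, and $\mathcal E$ is the sum of an $O_b(r^{-1}\log r)$ term and a term linear in $y$ with bounded coefficients.

**The energy estimate.** Put
$$\Theta=(z+s)\,z^{-\eta}s^4,\qquad \theta=\frac z{z+s},\qquad Y=\Theta y .$$
A flat equation $\Delta f=cf/r+\dots$ becomes
$$-s\partial_sY+\bigl[4+j-(c-1)(1-\theta)\bigr]Y=\dots$$
For the fields in (2.2), $c\le2$ and $j\ge-1$, so the bracket is at least 2. For $(A_k)$ we have $c=k+1$, and the bracket is at least $4-k/2$. Equation $(B_k)$ becomes
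$$z\partial_zY+\bigl[\eta+(4-k)(\theta-\tfrac12)\bigr]Y=\dots$$
Since $s\Delta=-2s\partial_s$ in flat space, the reduced Weyl equations have diagonal coefficients at least $8$ for $k=0$, at least $6-k/2$ for $k=1,2,3$, and equal to $\eta$ for $k=4$. All are positive.

Multiply by $\bar Y$ and integrate with the measure $dz\,ds\,dS/(zs)$. The angular terms of the Weyl block integrate to zero. The remaining couplings in $\mathcal L$ are bounded and triangular: the Weyl block comes first, followed by the fields in the order of (2.2). Giving later fields successively smaller constant weights, we control $\|Y\|_{L^2}$ on each region $t\le T$.

Rotations commute with $\mathcal L$. Commuting with $z\partial_z$ or $s\partial_s$ produces bounded multiples of terms with one fewer such derivative and at most one more rotation. These are handled by induction on the number of $z\partial_z$ and $s\partial_s$ derivatives.

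The principal part of $\mathcal E$ is symmetric. So $\mathcal E$ contributes a boundary flux, which completes the flat flux to the non-negative exact one, and volume terms with small coefficients. The Sobolev and product inequalities hold uniformly in the coordinates $(\log z,\log s)$. For large $s_0$ we obtain, uniformly in $T$,
$$\|\Theta y\|_{H^K}\le C\|\Theta F\|_{H^K}+C\|\Theta y\|^2_{H^K}.$$
By (4.5), $\|\Theta F\|_{H^K}\le Cs_0^{-\eta/2}$.

Now cut $F$ off smoothly for $s\geq s_1$. The source then vanishes at early $t$, and the solution has compact support in each region $t\le T$. Local existence and a continuity argument give a solution for all $t$, with bounds independent of $s_1$. A subsequence converges as $s_1\to\infty$, and the limit solves the reduced system with
$$y=O_b\bigl(z^\eta r^{-1}s^{-4}\bigr).\tag{4.6}$$

On any region $z\le Z$ we may instead use the weight $(s/z)^b=\exp(-bt)$. For large $b$ it dominates all bounded coefficients. By (4.5) and interpolation, $y$ and its derivatives decay faster than every power of $s$ there. Applied to the difference of two solutions with the same Taylor series at $\mathscr I^-$, the same estimate gives uniqueness. Repeating the construction with larger $K$ further out and propagating regularity shows that $w$ is smooth, including at $\mathscr I^-$.

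**The constraints.** Let $\mathcal T$ be the torsion of the connection, and $\mathcal Z$ its curvature minus the Weyl tensor formed from the $\Psi_k$. Let $A_k,B_k$ now denote the residuals of the Bianchi equations.

Equations (2.2) say that $n$ contracted into $\mathcal T$ and $\mathcal Z$ gives zero. Contracting $n$ into the two Bianchi identities of the connection therefore gives transport equations along $n$ for $\mathcal T$ and $\mathcal Z$, linear and homogeneous in $\mathcal T,\mathcal Z,A_k,B_k$.

The reduced equations give $A_k=zC_k$ and $B_k=-sC_k$ for some $C_k$, with $C_0=C_4=0$. The divergence identity of the spin-2 equation has principal part $DA_k-\bar\delta A_{k-1}-\Delta B_k+\delta B_{k+1}$. It becomes
$$(zD+s\Delta)C_k-z\bar\delta C_{k-1}-s\delta C_{k+1}=\text{terms linear in }\mathcal T,\mathcal Z,C .$$
In the variables $(s/z)^{k/2}C_k$ this is symmetric, and its symbol is non-negative on future causal covectors and positive on timelike ones.

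The combined system has bounded coefficients in the scaled frame. Its unknowns vanish for $z\le1$ and to infinite order at $\mathscr I^-$. The estimate with weight $(s/z)^b$ forces them to vanish. Hence $w$ is a vacuum solution, which proves part 1 of the theorem.

### 4.3 The behaviour of the fields at $\mathscr I^+$

In the region $s\le r$ we use the coordinates $s$ and $\Omega=1/r$, so that $\partial_s$ is now taken at fixed $r$. The $O_b$ bounds are equivalent to bounds under $s\partial_s$, $\Omega\partial_\Omega$ and rotations. We have
$$\Delta=\Omega^2\partial_\Omega-(2+4M\Omega)\partial_s,\qquad D=-U\Omega^2\partial_\Omega+W\partial_s+X^A\nabla_A .$$

For non-integer $q$, let $\mathcal S^{p,q}$ be the class of functions
$$f=\sum_{0\le n<q}\Omega^nf_n(s,x^A)+O_b(\Omega^qs^{q-p}),\qquad f_n=O_b(s^{n-p}).$$
Multiplication by $\Omega$ raises $p$ and $q$ by one, and $\partial_s$ raises $p$ by one. In a product the indices $p$ add, and the new $q$ is $\min(q,q',q+q')$. If $f\in\mathcal S^{p,q'}$ for some $q'$, then:

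* **(a)** $\partial_sf\in\mathcal S^{p+1,q}$ with $q<p$ implies $f\in\mathcal S^{p,q}$.
* **(b)** $\partial_\Omega f\in\mathcal S^{p-1,q}$ with $q>-1$ implies $f\in\mathcal S^{p,q+1}$.

For (a), integrate the Taylor coefficients from $s=\infty$ and the remainder from $s=r$. For (b), integrate from $\Omega=1/s$. Only finitely many derivatives are lost in what follows.

Put $\phi_f=r^e(f-f_M)$, where $f_M$ is the Schwarzschild value for mass $M$, and abbreviate $\phi_{\Psi_k}$ to $\phi_k$. Order the fields as
$$\Psi_4,\ \lambda,\ \mu,\ \xi,\ \Psi_3,\ \alpha,\ \beta,\ \omega,\ \sigma,\ \Psi_2,\ \varepsilon,\ \rho,\ X,\ U,\ \Psi_1,\ \kappa,\ \Psi_0 .\tag{4.7}$$
Inserting the exponents $e$ into (2.2), $(A_k)$ and $(B_4)$ gives
$$\partial_s\phi_f=\mathcal A_f+\Omega\,\mathcal B_f\quad(f\ne\Psi_4),\qquad \partial_\Omega\phi_4=\mathcal B_4 .\tag{4.8}$$
The $\mathcal A$ and $\mathcal B$ are polynomial in $\Omega$, and at most quadratic in the $\phi$ and their derivatives along $\partial_s$, $\Omega\partial_\Omega$, $\nabla_A$. Each $\mathcal A_f$ contains only fields preceding $f$ in (4.7). In the last equation, the $\Omega^2$ terms of $D\Psi_4$ and $\rho\Psi_4$ cancel, and $W=O(\Omega^2)$.

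Write $\phi=\phi^{\rm st}+\phi^{\rm rad}+\phi^y$ for the three contributions. By Section 4.1, $\phi^{\rm st}$ is a polynomial in $\Omega$, and $\phi_f^{\rm rad}\in\mathcal S^{d+4-e,\,3/2}$. The logarithms do no harm, because they occur only where $d+4-e\ge2$.

**Lemma 3.** *We have $\phi_f^y\in\mathcal S^{p_f,\,3/2}$ with $p_f=d+5-e-\eta$.*

*Proof.* Note that $p_f\geq2-\eta$ for all $f$. Subtract from (4.8) the same equations for $w^{\rm app}$. The residual has $q=3/2$ and order at least 5. Every other term contains a factor $\phi^y$, which has order $5-\eta$ by (4.6). By homogeneity all terms have the index $p$ needed in (a) and (b), so we need only follow $q$.

By (4.6), the unscaled correction to $f$ is $O_b(r^{-i-1+\eta})$ at fixed $s$. We first improve this to $O_b(r^{-e+3\eta})$. It already holds for $\Psi_4$ and $\lambda$. Treat the other fields in the order (4.7), using (a).

Each source term is a product of at most two fields. Using the bounds already obtained, it is $O_b(r^{-e+3\eta})$, unless it contains $f$ itself. The only fields needed before their turn are $\beta$ and $\omega$, in the equations for $\Psi_3$ and $\alpha$, and there the initial bound $r^{-3/2+\eta}$ suffices. Terms containing $f$ itself carry a factor $O_b(r^{-1+\eta})$ and are removed by repeating the step. Thus all $\phi^y$ have $q=-3\eta$.

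The $\mathcal B$ terms now have $q=-6\eta$. By (b), $\phi_4^y$ has $q=1-6\eta$. By (a), applied in the order (4.7), so do all the other fields. The $\mathcal B$ terms then have $q=1-6\eta$, and one more pass gives $q=3/2$. ∎

The frame $(\Omega^{-2}D,\ \Delta,\ \Omega^{-1}\delta)$ of the metric $\Omega^2g$ consequently extends to $\Omega=0$, where it equals
$$\bigl(-\tfrac12\partial_\Omega+W_2\partial_s,\ \ -2\partial_s,\ \ \eth_0\bigr),\qquad W_2=2\phi_U-4M^2 .$$
So $\Omega=0$ is a null boundary, the cuts $s=\mathrm{const}$ are unit spheres, and $u=-s$ is a Bondi time. The frame is adapted to these cuts. Also $\Delta=2\partial_u$, which is the normalisation used in (3.1). This proves part 2.

### 4.4 Integrating the Newman-Penrose integrand

Inserting the variables $\phi$ into $\mathcal N$, the $r^{-6}$ terms cancel. By Lemma 3 the limit (3.1) exists and is
$$N=\bigl[\,4\partial_\Omega\phi_0+16M\phi_0-8W_2\,\partial_s\phi_0-32\phi_\kappa\phi_1\bigr]_{\Omega=0}.\tag{4.9}$$
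The $r^{-7}$ part of (3.2) at $\mathscr I^+$ is
$$\partial_sN=4\,\bar\eth_0\bigl(\eth_0\phi_0+4\phi_\sigma\phi_1\bigr).$$
The bracket has spin weight 3, so the right-hand side has no $l=2$ part. Hence $G_m$ is independent of $s$, and we may evaluate it as $s\to\infty$.

By Lemma 3, $\phi^y$ contributes $O(s^{-1+\eta})$ to (4.9). The radiative part contributes $4\partial_\Omega\phi_0^{\rm rad}+O(s^{-1})$. By (4.4), the $l=2$ part of $\phi_0^{\rm rad}$ is $2s^{-1}\sum g_{2m}\,{}_2Y_{2m}$, which does not depend on $\Omega$. So in the limit only $w^{\rm st}$ contributes to $G_m$.

For $w^{\rm st}$ we have $\mathcal N=-\frac18N^{\rm st}r^{-7}+O(r^{-8})$, independent of $v$, and (3.2) holds through order 4, that is, through $r^{-8}$. Its left-hand side is $-\frac34N^{\rm st}r^{-8}+O(r^{-9})$.

On the right, $\delta-\eth_0/r$, $\alpha$ and $\beta$ have order at least 2, and $\sigma$ has order at least 3. Hence
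$$\eth'(\eth\Psi_0+4\sigma\Psi_1)=r^{-2}\bar\eth_0\eth_0\Psi_0+O(r^{-9}),$$
and the first term here has no $l=2$ part. The term $\lambda\sigma\Psi_0$ is of higher order. With (4.2) we find
$$-\tfrac34\,N^{\rm st}\big|_{l=2}=-\tfrac58M\,\eth_0^4Q-\tfrac52(\eth_0^2P)^2 .$$
Since $\eth_0^3P=0$, Leibniz's rule gives $\eth_0^4(P^2)=6(\eth_0^2P)^2$. Therefore
$$N^{\rm st}\big|_{l=2}=\tfrac5{18}\,\eth_0^4\bigl(2P^2+3MQ\bigr).$$
This is (3.3), and the proof of Theorem 2 is complete. ∎

**Remark.** The proof used the region $v\le-L$ only as an exact vacuum solution with smooth $\mathscr I^-$. The theorem therefore holds for any such past, provided that $h=0$ for $v\ge0$ and that the final aspects, computed from (2.3), are admissible with $M>0$. This covers Kerr black holes. Taking the initial black hole boosted and supertranslated, it also covers waves with net momentum and memory.

## 5. Results

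### 5.1 Ingoing wave

We now exhibit admissible pulses of every amplitude. Take a smooth bump function $S_0\ge0$, not identically zero, supported in $(-\frac12,0)$, and put $S(v)=S_0(v)-\frac12S_0(2v+1)$. The two terms have disjoint supports, and a change of variable gives
$$\int S\ddot S^2\,dv=0,\qquad \int S\,dv=\tfrac34\int S_0\,dv>0 .$$
Let $Y_0,\dots,Y_4$ be any orthonormal basis of the $l=2$ harmonics of spin weight 2. Let $c(n)$ be the sum of the base-5 digits of $n$, reduced modulo 5. For real $a$ define
$$h=a\sum_{n=0}^{124}\dot S(v+n)\,Y_{c(n)} .\tag{5.1}$$
The summands have disjoint supports.

We use Prouhet's observation [21] that, for $p=0,1,2$, the sum of $n^p$ over each class $c(n)=k$ is the same. Indeed, for a fifth root of unity $\zeta\ne1$, the polynomial $\sum_n\zeta^{c(n)}T^n=\prod_{p=0}^2\sum_{k=0}^4\zeta^kT^{k5^p}$ has a triple zero at $T=1$.

Consider the terms of (2.4) by degree.

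* **Quadratic terms.** The $n$-th summand contributes a polynomial in $n$ of degree at most 2, times a rotation-covariant sesquilinear expression in $Y_{c(n)}$. By Prouhet's identity the total is a trace over the orthonormal basis, hence rotation invariant. It is constant in $M$, and zero in $P$ and $Q$, which have non-zero spin weight.
* **Cubic terms.** These vanish for each summand, because $\int\dot S=0$, $\int\dot S^2\ddot S=0$ and $\int\dot S\,(\int^v\ddot S^2)=-\int S\ddot S^2=0$.
* **Linear terms.** We have $\int h\,dv=0$, so only $\int v\,\bar\eth_0^4h\,dv$ survives.

Using $\sum_k|Y_k|^2=5/4\pi$, we obtain
$$M=M_0+\frac{125}{4\pi}a^2\int\ddot S^2dv,\qquad P=0,\qquad Q=-25a\int S\,dv\ \sum_k\bar\eth_0^4Y_k .$$
The pulse (5.1) is therefore admissible for every $a$.

### 5.2 Variable ingoing amplitude

Write $\sum_kY_k=\sum_mt_m\,{}_2Y_{2m}$. Theorem 2 gives the exact law
$$G_m=-750\,t_m\int S\,dv\ \cdot\ a\Bigl(M_0+\frac{125}{4\pi}a^2\int\ddot S^2dv\Bigr).\tag{5.2}$$
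The non-linearity has a simple meaning: the wave scatters off the total mass, to which its own energy contributes.

By the choice of basis, $(t_m)$ can be any vector of length $\sqrt5$ in $\mathbb C^5$. Replacing $h(v)$ by $\Lambda^{1/2}h(v/\Lambda)$ preserves admissibility and $M$, and multiplies $G_m$ by $\Lambda^{5/2}$. This proves the following.

**Corollary 4.** *For every $M_0>0$ and every $G\in\mathbb C^5$ there are admissible pulses, of arbitrarily small energy, for which the NP constants are zero on $\mathscr I^-$ and equal to $G$ on $\mathscr I^+$.*

The values on $\mathscr I^-$ are zero because they are conserved there and vanish for Schwarzschild. So the equality of past and future constants found in [7] does not extend to general vacuum spacetimes.

### 5.3 The earliest outgoing radiation

**Corollary 5.** *For every admissible pulse, the radiation field in the outgoing Bondi frame satisfies*
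$$\psi_4^0=\frac{8}{5u^5}\sum_mG_m\,{}_{-2}Y_{2m}+O(|u|^{-6+\eta})\qquad(u\to-\infty).$$

*Proof.* The $l=2$ part of $\Psi_4^1$ vanishes, by conservation on $\mathscr I^-$. The stationary formula of [1] reads $\psi_0^1|_{l=2}=\frac{10}3(\psi_1^0)^2-5\psi_0^0\psi_2^0$ in a shear-free frame. Its time reverse gives
$$\Psi^1_{4,\rm st}=\tfrac{10}3P^2+5MQ=\sum_mG_m\,{}_{-2}Y_{2m}.$$
By (4.3), $g_{2m}=-G_m/20$. On $\mathscr I^+$ the flat equations give $\eth_0^4\phi_4^{\rm rad}=16\,\partial_s^4\phi_0^{\rm rad}$, and only $l=2$ is present. Thus $\phi_4^{\rm rad}=128s^{-5}\sum g_{2m}\,{}_{-2}Y_{2m}$. Finally $\psi_4^0=\phi_4/4$, the stationary part does not contribute, and $\phi_4^y=O(s^{-6+\eta})$ by Lemma 3. ∎

A relation of this kind between the constants and the early radiation was found for time-symmetric conformally flat data in [6].

### 5.4 Checks of correctness

For the stationary part, (4.2) gives $\psi_0^0=\frac16\eth_0^4Q$, $\psi_1^0=\eth_0^2P$ and $\psi_2^0=-M$. The value found in Section 4.4 is then $\frac{10}3(\psi_1^0)^2-5\psi_0^0\psi_2^0$. This agrees with the stationary formula of [1], which was not used in the proof of Theorem 2.

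For an unperturbed Kerr black hole, algebraic speciality gives $2(\Psi_3^0)^2=3\Psi_2^0\Psi_4^0$, that is, $2P^2+3MQ=0$. So (3.3) vanishes, as it should [3].

## 6. Discussion

We have obtained the NP constants of a black hole hit by a gravitational wave as an explicit functional of the wave on $\mathscr I^-$, together with the existence and regularity needed to define them. The choice of basis discussed in [9] is settled by the scattering problem itself. The ingoing generators carry the final rest frame on $\mathscr I^-$ to a Bondi frame on $\mathscr I^+$, and the weight functions are the ordinary harmonics of that frame. Only a rigid rotation remains free, and it acts on the wave and the constants together.

Our waves are prescribed on $\mathscr I^-$ rather than on a timelike boundary, so (5.2) is not a prediction for the numbers in [9]. Admissibility is proved sufficient for the constants to exist. Some restriction is unavoidable [11], but we have not shown that this one is the weakest possible. A non-zero admissible pulse without memory cannot be axisymmetric, since an axisymmetric $h$ vanishes at the poles. Finally, the construction covers the initial piece $u\le-s_0$ of $\mathscr I^+$. The values (3.3) persist for as long as $\mathscr I^+$ remains regular, but we make no claim about the late-time evolution.

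Equations (2.4) and (3.3) hold at every amplitude and need only data on $\mathscr I^-$. They provide an exact test for numerical schemes that aim to cross spatial infinity.

## References

1. E. T. Newman and R. Penrose, Proc. R. Soc. A **305**, 175 (1968).
2. R. Penrose and W. Rindler, *Spinors and Space-Time*, vols 1 and 2 (Cambridge University Press, 1984, 1986).
3. T. Bäckdahl, *Relating the Newman-Penrose constants to the Geroch-Hansen multipole moments*, arXiv:0905.3292.
4. H. Friedrich and J. Kánnár, J. Math. Phys. **41**, 2195 (2000), arXiv:gr-qc/9910077.
5. S. Dain and J. A. Valiente Kroon, *Conserved quantities in a black hole collision*, arXiv:gr-qc/0105109.
6. J. A. Valiente Kroon, Class. Quantum Grav. **20**, L53 (2003), arXiv:gr-qc/0206050.
7. J. A. Valiente Kroon, *Asymptotic properties of the development of conformally flat data near spatial infinity*, arXiv:gr-qc/0701166.
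8. E. Gasperín and J. A. Valiente Kroon, *Zero rest-mass fields and the Newman-Penrose constants on flat space*, arXiv:1608.05716.
9. J. Frauendiener, A. Goodenbour and C. Stevens, Class. Quantum Grav. **41**, 065005 (2024), arXiv:2301.05268.
10. J. Frauendiener, C. Stevens and S. Thwala, *Fully non-linear gravitational wave simulations from past to future null-infinity*, arXiv:2504.02188.
11. L. Kehrberger and H. Masaood, *The case against smooth null infinity V*, arXiv:2401.04179.
12. I. Kadar and L. Kehrberger, *Scattering, polyhomogeneity and asymptotics for quasilinear wave equations from past to future null infinity*, arXiv:2501.09814.
13. P. Hintz and A. Vasy, Ann. PDE **6**, 2 (2020).
14. G. Compère and S. Robert, arXiv:2603.08705 and arXiv:2606.26848.
15. E. T. Newman and T. W. J. Unti, J. Math. Phys. **3**, 891 (1962).
16. J. Li and P. Yu, Ann. of Math. **181**, 699 (2015).
17. R. Geroch, A. Held and R. Penrose, J. Math. Phys. **14**, 874 (1973).
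18. J. M. Stewart and M. Walker, Proc. R. Soc. A **341**, 49 (1974).
19. G. Szegő, *Orthogonal Polynomials*, 4th edn (American Mathematical Society, 1975).
20. H. Friedrich, Proc. R. Soc. A **378**, 401 (1981).
21. E. Prouhet, C. R. Acad. Sci. Paris **33**, 225 (1851).
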